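\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title[Regular foliations on projective bundles and threefolds]
{Regular foliations on projective bundles and on rationally connected threefolds of Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Touzet conjectured that every regular holomorphic foliation on a rationally
connected projective manifold is a smooth fibration with rationally connected
fibres. We prove this for all projective bundles over rational surfaces, in any
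dimension, and for all rationally connected threefolds of Picard number at most
two. For foliations by curves we also show that the conjecture passes from a
manifold of dimension $m$ to all $\PP^r$-bundles over it with $r\ge 4m$. We assume
no positivity of the anticanonical class of the manifold or of the foliation. The
general conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about {\it regular foliations} on a complex projective manifold $X$,
that is, involutive holomorphic subbundles $\FF\subset T_X$. Such a subbundle gives
an exact sequence of vector bundles
$$
0\to\FF\to T_X\to N\to 0 .
$$

\begin{df}
We call $\FF$ {\it standard} if it is the relative tangent bundle of a smooth
morphism with rationally connected fibres. We set $a=c_1(N)$ and $K=-c_1(\FF)$.
For a vector bundle $W$ we write $p_j(W)=j!\,{\rm ch}_j(W)$ for the sum of the
$j$-th powers of its Chern roots. The topological Euler number is denoted by
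$e(\cdot)$. Cohomology has rational coefficients, and pull-backs of classes are
usually left implicit.
\end{df}

Brunella \cite{Br} proved that every regular foliation on a rational surface is
standard. This led to the following conjecture, recorded in \cite{Dr}.

\begin{conjecture}[Touzet]\label{conj}
Every regular foliation on a rationally connected projective manifold is standard.
\end{conjecture}

Druel \cite{Dr} proved it when $-K_X$ is nef and big. Figueredo \cite{Fi} studied
it for foliations of codimension one on threefolds, and Ou \cite{Ou} described
regular foliations whose own anticanonical class is nef. To our knowledge, in
codimension greater than one the conjecture was known only under positivity
assumptions of this kind.

We prove the conjecture for three classes of manifolds without such assumptions.

In Theorem~\ref{th:surface} we show that {\it every regular foliation on $\PP(E)$ is
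standard, for any vector bundle $E$ on any smooth projective rational surface.}
The ranks of $E$ and of the foliation are arbitrary.

In Theorem~\ref{th:large} we treat a base $B$ of any dimension. {\it If the
conjecture holds for foliations by curves on $B$, then it holds for foliations by
curves on $\PP(E)$ whenever $\operatorname{rank}E>4\dim B$.} By Druel's theorem this
applies to every weak Fano manifold $B$.

In Theorem~\ref{th:three} we show that {\it every regular foliation on a rationally
connected threefold of Picard number at most two is standard.} On threefolds the new
case is that of foliations by curves. We include short proofs in codimension one so
that the statements are self-contained.

Each class contains manifolds for which $-K_X$ is not even pseudo-effective. Take
$m\ge2$ and forms $f_0,\dots,f_{r+1}$ of degree $d>m+1$ on $\PP^m$ with no common
zero. Then
$$
X=\Bigl\{\sum_i x_if_i(y)=0\Bigr\}\subset\PP^{r+1}\times\PP^m
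$$
is a $\PP^r$-bundle over $\PP^m$, and $K_X$ is ample on the general fibre of the
projection to $\PP^{r+1}$.

As in \cite{Br,Dr}, the main tool is Bott's vanishing theorem \cite{Bo}. We apply it
to the higher Chern classes of $N$ as well as to $a$. On a projective bundle the
resulting relations separate the Chern numbers of the base from the contribution
of the fibres, and contradict $\chi(\OO_X)=1$. In dimension three there are too few
relations for this, and we combine them with the nefness of $K$.

These results fall short of Conjecture~\ref{conj}, even in dimension three. For
example, they do not cover iterated blow-ups of $\PP^3$, or conic bundles with
singular fibres over an arbitrary rational surface.

\section{Known results on regular foliations}

In this section we state the results on foliations that our proofs use.

\begin{theorem}[\cite{Bo,BB}]\label{th:bott}
If $N$ has rank $q$, then every homogeneous polynomial of weighted degree greater
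than $q$ in the Chern classes of $N$ vanishes in $H^*(X,\QQ)$. Moreover, $N$ has a
flat connection along the leaves, so $a\cdot C=0$ for every compact curve $C$
tangent to $\FF$.
\end{theorem}

\begin{theorem}\label{th:known}
A regular foliation $\FF$ on a projective manifold $X$ is standard in each of the
following cases:
\begin{enumerate}
\item $\FF$ has a compact rationally connected leaf {\rm\cite[Corollary 2.11]{Ho}};
\item $\FF$ has rank one and $K$ is not nef {\rm\cite{BM,KST}};
\item $X$ is a rational surface {\rm\cite{Br}};
\item $-K_X$ is nef and big {\rm\cite{Dr}}.
\end{enumerate}
\end{theorem}

In case (2) the cited theorem says that the leaf through a general point of a
$K$-negative curve is a rational curve, after which (1) applies.

We also use the standard facts that a rationally connected manifold is simply
connected and has no nonzero holomorphic forms of positive degree. In particular
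$\chi(\OO_X)=1$.

\section{Foliations on projective bundles}

In this section $B$ is a rationally connected projective manifold of dimension $m$
and $E$ is a vector bundle of rank $r+1\ge2$ on $B$. We let $\pi:X=\PP(E)\to B$ be
the bundle of lines in $E$, and put $s=c_1(B)$. By a {\it line} we mean a line in a
fibre of $\pi$. For a regular foliation $\FF$ on $X$, the integers $\alpha$ and $k$
denote the degrees of $a$ and $K$ on a line. Thus $\alpha=r+1+k$.

\subsection{Foliations that come from the base}

\begin{lm}\label{lm:base}
We have $\alpha\ge0$. Furthermore:
\begin{enumerate}
\item if $\alpha=0$, then $\FF$ is the inverse image of a regular foliation
$\mathcal G$ on $B$;
\item if $\FF$ has rank one and $k=0$, then $\FF$ projects onto a regular foliation
$\mathcal G$ of rank one on $B$.
\end{enumerate}
In both cases $\FF$ is standard if $\mathcal G$ is.
\end{lm}

\begin{proof}
On every line $\ell$ the bundle $T_X$ is globally generated, hence so is $N$. This
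gives $\alpha\ge0$.

If $\alpha=0$, then $N|_\ell$ is trivial and the map $T_\ell\to N|_\ell$ vanishes.
So $\FF$ contains $T_{X/B}$. Being involutive, it is the inverse image of a regular
foliation $\mathcal G$. Its leaves are projective bundles over the leaves of
$\mathcal G$, so Theorem~\ref{th:known}(1) applies when $\mathcal G$ is standard.

In case (2) we have $\FF\cong\pi^*\mathcal G$ for a line bundle $\mathcal G$, and the
map $\FF\to\pi^*T_B$ is pulled back from a map $\mathcal G\to T_B$. Over a zero of the
latter, $\FF$ would give a nowhere vanishing vector field on $\PP^r$. Hence
$\mathcal G$ is a subbundle of $T_B$. If it is standard, it has degree $2$ on its
leaves. Then $K$ is not nef, and Theorem~\ref{th:known}(2) applies.
\end{proof}

\subsection{The Chern classes of the normal bundle}

Suppose that $\alpha>0$, and put
$$
\eta=a/\alpha .
$$
This class restricts to the hyperplane class on each fibre, and it may be used as a
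factor in Theorem~\ref{th:bott}. Since $\eta^r\neq0$, that theorem gives
$\operatorname{rank}N\ge r$, that is,
\begin{equation}\label{eq:rank}
\operatorname{rank}\FF\le m .
\end{equation}

Write the Chern roots of $\pi^*E\otimes\OO(1)$ as
$\eta+\epsilon_0,\dots,\eta+\epsilon_r$. Symmetric functions of the $\epsilon_i$ are
classes on $B$. We set $c=\sum\epsilon_i$. The ring $H^*(X)$ is free over $H^*(B)$
with basis $1,\eta,\dots,\eta^r$ and relation $\prod(\eta+\epsilon_i)=0$. Hence
\begin{equation}\label{eq:push}
\pi_*\eta^r=1,\qquad \pi_*\eta^{r+1}=-c,\qquad
\pi_*\eta^{r+2}=\tfrac12\Bigl(c^2+\sum\epsilon_i^2\Bigr).
\end{equation}
The Euler sequence gives, for $j\ge1$,
\begin{equation}\label{eq:pj}
p_j(N)=\sum_i(\eta+\epsilon_i)^j+p_j(T_B)-p_j(\FF).
\end{equation}
For $j=1$ this says that
\begin{equation}\label{eq:b}
K=k\eta-b,\qquad\hbox{where}\quad b=c+s .
\end{equation}

\subsection{Bundles over a rational surface}

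\begin{theorem}\label{th:surface}
Let $B$ be a smooth projective rational surface and $E$ a vector bundle on $B$. Then
every regular foliation on $\PP(E)$ is standard.
\end{theorem}

We need two lemmas, one for each rank allowed by (\ref{eq:rank}). In both, $B$ is a
rational surface and $\alpha>0$.

\begin{lm}\label{lm:one}
If $\FF$ has rank one and $K$ is nef, then $k=0$.
\end{lm}

\begin{proof}
Suppose that $k\ge1$. Theorem~\ref{th:bott} applies in the top degree $r+2$. From
$\eta^{r+2}=0$ and (\ref{eq:push}) we get $\sum\epsilon_i^2=-c^2$. For $j\ge2$,
formula (\ref{eq:pj}) then reads
$$
p_j(N)=t_j\eta^j+u_j\eta^{j-1}+w_j\eta^{j-2},
$$
where $t_j\in\QQ$ and
$$
u_j=j\bigl(c-(-k)^{j-1}b\bigr),\qquad
w_j=p_j(T_B)-\binom j2\bigl(c^2+(-k)^{j-2}b^2\bigr).
$$
Here $p_j(T_B)=0$ for $j\ge3$. For $2\le j\le r+2$, the relation
$p_j(N)\eta^{r+2-j}=0$ becomes $w_j=u_jc$ by (\ref{eq:push}).

For $j=2$ we obtain $p_2(T_B)=3c^2+2k\,bc+b^2$. Noether's formula says that
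$24=3s^2-p_2(T_B)$, and $s=b-c$. Therefore
\begin{equation}\label{eq:j2}
b^2-(k+3)\,bc=12 .
\end{equation}
For $j=3$ we obtain
\begin{equation}\label{eq:j3}
2c^2-k^2\,bc-k\,b^2=0 .
\end{equation}

{\it The case $r\ge2$.} There are two more relations. One comes from $j=4$. The
other is $(p_2(N)-t_2\eta^2)^2\eta^{r-2}=0$, which says that $u_2^2=0$. They read
\begin{equation}\label{eq:j4}
5c^2+2k^3\,bc+3k^2\,b^2=0,\qquad c^2+2k\,bc+k^2\,b^2=0 .
\end{equation}
Equations (\ref{eq:j3}) and (\ref{eq:j4}) form a homogeneous linear system for
$c^2$, $bc$, $b^2$ with determinant
$$
2k^2\,(2k^3+2k^2-6k-5).
$$
The last factor is an odd integer, so the determinant is nonzero. Hence $b^2=bc=0$,
which contradicts (\ref{eq:j2}).

{\it The case $r=1$.} Put $P=-kc-2b$. By (\ref{eq:push}) and (\ref{eq:b}) we have
$\pi_*(K^2)=kP$. Since $K$ is nef, so is $P$. Using $\eta^3=0$ and (\ref{eq:j3}) we
also find
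$$
0\le K^3=3k^2\,bc+3k\,b^2=6c^2 .
$$
So either $c$ or $-c$ lies in the closed positive cone of $B$, that is, in the half
of $\{x^2\ge0\}$ that contains the ample classes. Classes in this cone are
pseudo-effective. The class
$$
2K_B=2c-2b=(k+2)c+P
$$
is not pseudo-effective, because $B$ is rational. Hence it is $A=-c$ that lies in the
closed positive cone.

Substituting $b=\frac12(kA-P)$ in (\ref{eq:j3}) and (\ref{eq:j2}) gives
$$
P^2=\lambda^2A^2,\qquad 48=P^2-(4k+6)\,AP+3k(k+2)A^2,
$$
where $\lambda=\sqrt{k^2+8/k}$. The Hodge index theorem gives
$AP\ge\sqrt{A^2P^2}=\lambda A^2$. Therefore
$$
48\le(\lambda-k)(\lambda-3k-6)\,A^2 .
$$
Since $k<\lambda\le k+2$, the right-hand side is at most zero. This is a
contradiction.
\end{proof}

\begin{lm}\label{lm:two}
If $\FF$ has rank two, then it is everywhere transverse to the fibres of $\pi$.
\end{lm}

\begin{proof}
Now $N$ has rank $r$, and Theorem~\ref{th:bott} applies in degrees $r+1$ and $r+2$.
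Comparing $\eta^{r+1}=0$ with $\prod(\eta+\epsilon_i)=0$, we see that all symmetric
functions of positive degree in the $\epsilon_i$ vanish. Thus
$$
p_j(T_{X/B})=(r+1)\eta^j,\qquad c_1(\FF)=s-k\eta .
$$
The relation $p_2(N)\eta^{r-1}=0$ shows that $p_2(N)$ is a multiple of $\eta^2$. By
(\ref{eq:pj}), $p_2(\FF)=\tau\eta^2+p_2(T_B)$ for some $\tau\in\QQ$. Since $\FF$ has
rank two,
\begin{equation}\label{eq:p3}
2p_3(\FF)=3c_1(\FF)p_2(\FF)-c_1(\FF)^3
=(k^3-3k\tau)\eta^3+3(\tau-k^2)s\,\eta^2+6k\,c_2(B)\,\eta .
\end{equation}
On the other hand, $p_3(\FF)=(r+1)\eta^3-p_3(N)$ is a polynomial in the Chern classes
of $N$. Multiplying (\ref{eq:p3}) by $\eta^{r-1}$ gives $k\,e(B)=0$, so $k=0$. If
$r\ge2$, multiplying by $\eta^{r-2}$ then gives $\tau s=0$, so $\tau=0$. In all cases
the restriction of $\FF$ to a fibre has $c_1=c_2=0$.

Consider the map $T_{X/B}\to N$ between bundles of rank $r$. Both have first Chern
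class $(r+1)\eta$, so its determinant vanishes either nowhere or identically. We must
exclude the second possibility. In that case, on a general fibre $\Phi\cong\PP^r$,
the kernel $\mathcal K$ of
$$
\FF|_\Phi\to\pi^*T_B|_\Phi\cong\OO_\Phi^{\oplus2}
$$
is a nonzero subsheaf of $T_\Phi$. No line is tangent to $\FF$, since $\alpha>0$. In
particular $r\ge2$.

If $\mathcal K$ has rank two, then $\FF|_\Phi$ is a regular foliation on $\PP^r$ whose
normal bundle has rank $r-2$ and degree $r+1$. This contradicts
Theorem~\ref{th:bott}.

If $\mathcal K$ has rank one, then it is reflexive, so $\mathcal K\cong\OO_\Phi(d)$.
The quotient $\FF|_\Phi/\mathcal K$ has degree $-d$ and embeds in a trivial bundle, so
$d\ge0$. A nonzero map $\OO(d)\to T_{\PP^r}$ with $d\ge1$ has $d=1$ and is tangent to
the lines through a point. Hence $d=0$, and $\mathcal K$ is generated by a section of
$\FF|_\Phi$. As $\mathcal K$ is saturated, the zero scheme of this section is empty or
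of codimension two. It is empty because $c_2(\FF|_\Phi)=0$. The section is then a
nowhere vanishing vector field on $\PP^r$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surface}]
We may assume that $\FF\ne0$ and, by Theorem~\ref{th:known}(3), that $r\ge1$. If
$\alpha=0$, we apply Lemma~\ref{lm:base}(1) and Theorem~\ref{th:known}(3). If
$\alpha>0$, then $\FF$ has rank one or two by (\ref{eq:rank}).

In rank one we may assume that $K$ is nef, by Theorem~\ref{th:known}(2). Then $k=0$
by Lemma~\ref{lm:one}, and we conclude by Lemma~\ref{lm:base}(2) and
Theorem~\ref{th:known}(3).

In rank two, Lemma~\ref{lm:two} shows that $\FF$ is a flat Ehresmann connection for
the proper submersion $\pi$. Every leaf covers the simply connected surface $B$, so
it is isomorphic to $B$. Theorem~\ref{th:known}(1) completes the proof.
\end{proof}

\begin{remark}
For $r=1$ the equality $\chi(\OO_B)=1$ would not have been enough. If $B$ is a compact
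quotient of the two-dimensional ball, the complex geodesics lift to a regular
foliation on $\PP(T_B)$ with $k=1$, $c=-s/3$ and $b=2s/3$. For a fake projective
plane, where $s^2=9$, these classes satisfy (\ref{eq:j2}) and (\ref{eq:j3}). In this
example $c$ is ample, which is the case we excluded by rationality.
\end{remark}

\subsection{Bundles of large rank over an arbitrary base}

\begin{theorem}\label{th:large}
Let $B$ be a rationally connected projective manifold of dimension $m\ge1$ on which
every regular foliation of rank one is standard. If $r\ge4m$, then every regular
foliation of rank one on the $\PP^r$-bundle $\PP(E)$ is standard.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:known}(2) we may assume that $K$ is nef, so that $k\ge0$ and
$\alpha>0$. By Lemma~\ref{lm:base}(2) it suffices to show that $k=0$.

For $1\le j\le m$ define numbers $g_{jl}$ and a class $Z_j$ by
$$
g_j(x)=x^j(x-\eta)^{j+1}(x+k\eta)^{j+1}=\sum_{l\ge1} g_{jl}\,x^l\eta^{3j+2-l},
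\qquad
Z_j=\sum_{l\ge1} g_{jl}\,p_l(N)\,\eta^{3j+2-l}.
$$
Then $Z_j$ is a polynomial of degree $3j+2$ in the Chern classes of $N$. If
$\beta_1,\dots,\beta_m$ are the Chern roots of $T_B$, then (\ref{eq:pj}) and
(\ref{eq:b}) give
$$
Z_j=\sum_ig_j(\eta+\epsilon_i)+\sum_ig_j(\beta_i)-g_j(b-k\eta).
$$
Let $I_j\subset H^*(X)$ be the ideal generated by the classes on $B$ of cohomological
degree greater than $2j$. The first sum lies in $I_j$, because its terms contain the
factors $\epsilon_i^{j+1}$. So does the last term, which contains $b^{j+1}$. Hence
$$
Z_j\equiv(-k)^{j+1}\,p_j(T_B)\,\eta^{2j+2}\pmod{I_j}.
$$

Let $m=j_1+\dots+j_h$ be any partition. The product $Z_{j_1}\cdots Z_{j_h}$ has degree
$3m+2h\le5m\le\dim X$. In this product every error term contains a class on $B$ of
degree greater than $2m$, and so vanishes. Theorem~\ref{th:bott} now yields
$$
0=\int_XZ_{j_1}\cdots Z_{j_h}\,\eta^{\,r-2m-2h}
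=(-k)^{m+h}\int_Bp_{j_1}(T_B)\cdots p_{j_h}(T_B).
$$
If $k\ne0$, then all Chern numbers of $B$ vanish. By the Riemann--Roch theorem this
contradicts $\chi(\OO_B)=1$.
\end{proof}

\section{Threefolds of Picard number two}

In this section we prove the following.

\begin{theorem}\label{th:three}
Every regular foliation on a rationally connected smooth projective threefold of
Picard number at most two is standard.
\end{theorem}

In Picard number one the threefold is Fano, and Theorem~\ref{th:known}(4) applies.
So let $X$ have Picard number two, and write $c_i=c_i(X)$. Since $X$ is rationally
connected,
\begin{equation}\label{eq:top}
c_1c_2=24,\qquad e(X)=6-b_3(X)\le6 .
\end{equation}
We first list the intersection numbers of $X$, and then treat the two possible ranks
of a nontrivial foliation.

\subsection{The extremal contraction}

Let $\varphi:X\to Y$ be the contraction of a $K_X$-negative extremal ray $R$, and let
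$H$ be the pull-back of the ample generator of ${\rm Pic}(Y)$. The classes $c_1$ and
$H$ form a basis of $H^2(X,\QQ)$. By Mori's classification \cite{Mo} there are four
cases.

\smallskip
{\bf (D)} $Y=\PP^1$ and the general fibre is a del Pezzo surface. Then $H^2=0$,
$Hc_1^2>0$ and $Hc_2>0$.

\smallskip
{\bf (C)} $Y=\PP^2$ and $\varphi$ is a conic bundle with discriminant of degree $d$.
The preimage of a general line has Chern numbers $8-d$ and $4+d$. By adjunction,
$$
H^3=0,\qquad H^2c_1=2,\qquad Hc_1^2=12-d,\qquad Hc_2=6+d .
$$

{\bf (P)} $\varphi$ contracts a divisor $E$ to a point of a terminal Fano threefold
$Y$. Put $y=-\varphi^*K_Y$. Then $c_1=y-\delta E$, where $(\delta,E^3)$ is one of
$(2,1)$, $(1,2)$, $(\frac12,4)$. The Riemann--Roch theorem and $\chi(\OO_E)=1$ give
$Ec_2=12-(\delta+1)(\delta+2)E^3\in\{0,-3\}$. Hence $yc_2=24+\delta Ec_2>0$.

\smallskip
{\bf (B)} $\varphi$ is the blow-up of a smooth curve $\Gamma$ of genus $g$ in a smooth
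Fano threefold $Y$ of Picard number one. Let $E$ be the exceptional divisor, and put
$$
y=-\varphi^*K_Y,\qquad V=y^3,\qquad\gamma=-K_Y\cdot\Gamma>0,\qquad
\nu=\deg N_{\Gamma/Y}=\gamma+2g-2 .
$$
Then $c_1=y-E$, and
$$
y^2E=0,\quad yE^2=-\gamma,\quad E^3=-\nu,\quad yc_2=24+\gamma,\quad Ec_2=\gamma,
\quad e(X)=e(Y)+\gamma-\nu .
$$
We have $e(Y)=4-b_3(Y)\le4$. By the classification of Fano threefolds of Picard number
one \cite{IP}, $V\le64$. Moreover $V=64$ only for $\PP^3$, and $V=54$ only for the
quadric.

\subsection{Foliations by curves}

\begin{proof}[Proof of Theorem~\ref{th:three} in rank one]
By Theorem~\ref{th:known} we may assume that $K$ is nef and that $X$ is not Fano. We
derive a contradiction.

We have $a=c_1+K$, $c_2(N)=c_2+aK$ and $p_3(N)=p_3(T_X)+K^3$. By
Theorem~\ref{th:bott} the classes $a^3$, $a\,c_2(N)$ and $p_3(N)$ vanish. With
(\ref{eq:top}) this gives
\begin{equation}\label{eq:three}
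a^3=0,\qquad a\,c_2=a^2c_1,\qquad K^3=72-c_1^3-3e(X).
\end{equation}

Write $K=kc_1+(k+1)D$, where $k\in\QQ$ and $D$ is a rational multiple of $H$. Here
$k\ge0$ because $K\cdot R\ge0$. Suppose that $D$ is a negative multiple of $H$. Then
$k>0$, and $c_1$ is a positive combination of the independent nef classes $K$ and
$H$. This makes $X$ Fano. Hence $D$ is a nonnegative multiple of $H$.

Put $\Lambda=c_1+D$, so that $a=(k+1)\Lambda$ and $K=k\Lambda+D$. The first two
relations in (\ref{eq:three}) become $\Lambda^3=0$ and
\begin{equation}\label{eq:star}
24+Dc_2+(k+1)\Lambda^2D=0 .
\end{equation}
In particular $D\ne0$. We also have
\begin{equation}\label{eq:cube}
K^3=3k^2\Lambda^2D+3k\Lambda D^2+D^3 .
\end{equation}

In cases (D) and (P) all three terms of (\ref{eq:star}) are positive, which is
absurd.

In case (C) write $D=\mu H$ with $\mu>0$, and put $x=d-12$. Then
$\Lambda^2D=\mu(4\mu-x)$, and (\ref{eq:star}) reads
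$$
kx=\frac{24}{\mu}+18+4(k+1)\mu .
$$
Thus $k>0$, and (\ref{eq:cube}) gives
$$
K^3=3k\mu\bigl((4k+2)\mu-kx\bigr)<0 .
$$
This is impossible, since $K$ is nef.

In case (B) write $D=(t-1)y$ with $t>1$, so that $\Lambda=ty-E$ and
$\Lambda^2y=t^2V-\gamma$. Equation (\ref{eq:star}) reads
$$
k(\gamma-t^2V)=t^2V+\frac{24t}{t-1}.
$$
Thus $k>0$ and $\gamma>t^2V$. From (\ref{eq:cube}) we get
$$
K^3<-3k(t-1)t^2V+3kt(t-1)^2V+(t-1)^3V<t^3V .
$$
On the other hand, $\Lambda^3=0$ gives $\nu=3t\gamma-t^3V>2t^3V$. Since
$c_1^3=V-3\gamma+\nu$, the third relation in (\ref{eq:three}) gives
$$
K^3=72-3e(Y)-V+2\nu>3t^3V .
$$
These two bounds on $K^3$ are incompatible.
\end{proof}

\subsection{Foliations of codimension one}

\begin{proof}[Proof of Theorem~\ref{th:three} in rank two]
Now $N$ is a line bundle and $a^2=0$. The Whitney formula and (\ref{eq:top}) give
\begin{equation}\label{eq:euler}
a\,c_2=e(X)\le6 .
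\end{equation}
A rational curve $C$ has $a\cdot C=0$ if it is tangent to $\FF$. Otherwise the tangent
bundle of its normalisation maps nontrivially to $N$, so $a\cdot C\ge2$ (see also
\cite[\S2.2]{DPPT}). In particular $a\cdot R\ge0$.

Suppose first that $a\cdot R=0$, so that $a$ is a multiple of $H$. It is nonzero, since
otherwise $N$ is trivial and $\FF$ is defined by a holomorphic one-form. Hence $H^2=0$
and we are in case (D). On a general fibre $N$ is trivial, so the twisted one-form
defining $\FF$ restricts to zero there. That fibre is a leaf, and
Theorem~\ref{th:known}(1) applies.

Suppose now that $a\cdot R>0$. Then $a$ is ample on the fibres of $\varphi$. As
$a^2=0$, no fibre is a surface, so we are in case (C) or (B).

In case (C) write $a=\alpha(c_1+\mu H)$ with $\alpha>0$. The relation $a^2H=0$ gives
$4\mu=d-12$, and so
$$
a\,c_2=\tfrac{\alpha}{4}\bigl((d-3)^2+15\bigr).
$$
If $d>0$, then $\alpha$ is the degree of $a$ on a component of a singular conic. Hence
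$\alpha\ge2$, contrary to (\ref{eq:euler}). If $d=0$, then $X$ is the projectivisation
of a vector bundle, because the Brauer group of $\PP^2$ is trivial.
Theorem~\ref{th:surface} then applies.

In case (B) write $a=\alpha(ty-E)$. Here $\alpha\ge2$, being the degree of $a$ on a
fibre of $E\to\Gamma$. The relations $a^2y=a^2E=0$ give
$$
\gamma=t^2V,\qquad\nu=2t\gamma .
$$
So $t\ne0$. A general free rational curve in $Y$ misses $\Gamma$ and has nonnegative
$a$-degree, so $t>0$. Since $t(1-t)V\le16$, we have
$$
6\ge a\,c_2=\alpha t\bigl(24-t(1-t)V\bigr)\ge16t .
$$
Thus $t\le\frac38$. Then $2g-2=(2t-1)\gamma$ is negative, so $g=0$ and
$t=\frac12-\frac1\gamma$. It follows that
$$
3\le\gamma\le8,\qquad V=\frac{4\gamma^3}{(\gamma-2)^2}.
$$
As $V$ is an integer not exceeding $64$, the pair $(\gamma,V)$ is $(4,64)$ or $(6,54)$.
So $X$ is the blow-up of a line in $\PP^3$ or of a conic in a quadric. Both are Fano,
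and Theorem~\ref{th:known}(4) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
P.~Baum and R.~Bott, Singularities of holomorphic foliations,
{\it J. Differential Geom.} {\bf 7} (1972).

\bibitem{BM}
F.~Bogomolov and M.~McQuillan, Rational curves on foliated varieties, in
{\it Foliation Theory in Algebraic Geometry}, Simons Symposia, Springer, 2016.

\bibitem{Bo}
R.~Bott, On a topological obstruction to integrability, in {\it Global Analysis},
Proc. Sympos. Pure Math. {\bf 16}, Amer. Math. Soc., 1970.

\bibitem{Br}
M.~Brunella, Feuilletages holomorphes sur les surfaces complexes compactes,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 30} (1997).

\bibitem{Dr}
S.~Druel, Regular foliations on weak Fano manifolds,
{\it Ann. Fac. Sci. Toulouse Math.} {\bf 26} (2017).

\bibitem{DPPT}
S.~Druel, J.~V.~Pereira, B.~Pym and F.~Touzet, Bondal's conjecture in dimension five,
arXiv:2606.03424.

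\bibitem{Fi}
J.~P.~Figueredo, Codimension one regular foliations on rationally connected
threefolds, {\it Bull. Braz. Math. Soc.} (2022).

\bibitem{Ho}
A.~H\"oring, Uniruled varieties with split tangent bundle,
{\it Math. Z.} {\bf 256} (2007).

\bibitem{IP}
V.~A.~Iskovskikh and Yu.~G.~Prokhorov, {\it Fano Varieties},
Encyclopaedia Math. Sci. {\bf 47}, Springer, 1999.

\bibitem{KST}
S.~Kebekus, L.~Sol\'a Conde and M.~Toma, Rationally connected foliations after
Bogomolov and McQuillan, {\it J. Algebraic Geom.} {\bf 16} (2007).

\bibitem{Mo}
S.~Mori, Threefolds whose canonical bundles are not numerically effective,
{\it Ann. of Math.} {\bf 116} (1982).

\bibitem{Ou}
W.~Ou, Foliations whose first Chern class is nef, arXiv:2105.10309.

\end{thebibliography}

\end{document}
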